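\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
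\newcommand{\tF}{\mathsf{F}}
\newcommand{\tG}{\mathsf{G}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The isomorphism problem for conjugacy classes in simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the conjugacy classes of complex simple algebraic groups as abstract varieties and as complex manifolds. Two non-central classes are biholomorphic if and only if they are equivalent as homogeneous spaces, apart from three infinite series and two sporadic pairs, each involving groups of different types. We also classify the coadjoint orbits of simple Lie algebras up to holomorphic symplectomorphism.
\end{abstract}

\section{Introduction}
An orbit of an algebraic group is a variety together with a transitive action, and one may ask how much of the action can be recovered from the variety alone. For a group acting on itself by translations, this question has been studied by Popov in \cite{Po1}. For the conjugacy classes of a simply connected complex simple group $G$, there is an evident source of isomorphisms. The class of an element with Jordan decomposition $su$ depends, as a $G$-variety, only on the centralizer $C_G(s)$ and on the class of $u$ therein. In particular, the isomorphism type is constant along the Jordan classes of \cite{Lu}, and the same holds for adjoint orbits along the decomposition classes of \cite{BoK}. The isomorphism problem consists in finding all other coincidences. Birational geometry is of no help for adjoint orbits, since all of them are rational \cite{Po2}.

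Semisimple classes retract onto compact homogeneous spaces of positive Euler characteristic. These spaces were classified up to homotopy by Shchetinin in \cite{Sh1, Sh2}, following work of Onishchik, see \cite{On2}. When centralizers are connected, this solves the problem for semisimple classes. At the opposite end, Brylinski and Kostant studied in \cite{BrK} the nilpotent orbits which are shared, up to coverings and open embeddings, by a Lie algebra and a subalgebra, and Namikawa compared homogeneous symplectic forms on a given cone in \cite{Na}. Losev related arbitrary coadjoint orbits to filtered Poisson deformations of cones, and described the filtered isomorphisms between the deformations of a given cone \cite{Lo}. In these three works the maps respect a group action, a grading or a filtration. For deformations of Kleinian singularities of types $\tA$ and $\tD$, which include the orbits of $\mathfrak{sl}_2$, the isomorphisms subject to no such condition are known, see \cite{Ca}. To our knowledge, no classification of non-semisimple classes was available. It cannot be read off from homotopy types, as Example \ref{ex_e8} shows.

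Here we solve the isomorphism problem for all conjugacy classes of all complex simple groups, allowing arbitrary biholomorphisms. Once notation is fixed, in Section \ref{s_cones} we determine the functions of degree one on a nilpotent orbit and the linear maps between orbit closures. Section \ref{s_coh} deals with semisimple classes of a given group: Proposition \ref{prop_coh} shows that any isomorphism between their cohomology rings agrees in degree two with an automorphism of the root system. The two ingredients are combined in Section \ref{s_bihol}. From the complex manifold underlying a class we recover a semisimple class and a bundle of Lie algebras over it. The roots of the fibre become classes of degree two on an associated flag bundle, where Proposition \ref{prop_coh} applies.

The main result is Theorem \ref{thm_main} in Section \ref{s_class}. It states that biholomorphic non-central classes are equivalent as homogeneous spaces, except for the semisimple pairs of Onishchik and Shchetinin and for the unipotent classes $[3,2^{2l}]$ of ${\rm SO}_{4l+3}$ and $[2^{2l+2}]$ of ${\rm SO}_{4l+4}$. The conclusion persists if the classes become biholomorphic after multiplication by affine spaces. As an application, in Section \ref{s_sympl} we classify coadjoint orbits up to holomorphic symplectomorphism (Theorem \ref{thm_sympl}). In a given simple Lie algebra, two orbits are symplectomorphic exactly when an automorphism carries one to the other.

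\section{Notations and conventions} \label{s_not}
The ground field is $\C$. Throughout, $G$ is a simply connected simple algebraic group with Lie algebra $\fg$ and centre $Z(G)$. We fix a maximal torus and a Borel subgroup $T \leq B$, with roots $\Phi \supset \Phi^+$, Weyl group $W$ and weight lattice $\Lambda$. Simple roots $\alpha_i$, fundamental weights $\varpi_i$ and coordinates $\eps_i$ are as in \cite{Bou}, and $(\,,)$ is an invariant inner product. We write $P_i$ for the standard maximal parabolic subgroup attached to $\varpi_i$. The objects attached to a second such group $G'$ carry a prime.

Every simple group has the form $G/Z$ with $Z \leq Z(G)$, and we regard its conjugacy classes as homogeneous spaces for $G$. Homogeneous spaces for $G$ and $G'$ are called \emph{equivalent} if some isomorphism $G \to G'$ carries the stabilizer of a point of the first onto the stabilizer of a point of the second.

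A \emph{pseudo-Levi subgroup} is the centralizer $N = C_G(s)$ of an element $s \in T$. It is connected and reductive. We denote by $\Phi_N$ and $W_N$ its root system and Weyl group, and we set $\Phi_N^+ \coloneqq \Phi_N \cap \Phi^+$. Its character group is $\Lambda_N \coloneqq \Lambda \cap \Phi_N^\perp$, and $V_N \coloneqq \Lambda_N \otimes \R$. The \emph{Levi envelope} of $N$ is the Levi subgroup with root system $\Phi \cap \R\Phi_N$, see \cite{CE}.

The variety $G/N$ is simply connected. It retracts onto the quotient of the corresponding compact groups, a manifold of real dimension $|\Phi \setminus \Phi_N|$. Chern classes of homogeneous line bundles identify $H^2(G/N,\Z)$ with $\Lambda_N$, and by \cite{Bo}
\begin{equation} \label{eq_borel}
H^*(G/N,\Q) = {\rm Sym}(\Lambda_\Q)^{W_N} \big/ \big({\rm Sym}(\Lambda_\Q)^W_+\big) = H^*(G/T,\Q)^{W_N}.
\end{equation}
For a homotopy equivalence $f$ we write $f_* \coloneqq (f^*)^{-1}$.

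A \emph{datum} for $G$ is a pair $(M,\Omega)$, where $M$ is a pseudo-Levi subgroup and $\Omega$ is a nilpotent orbit in $\fm \coloneqq {\rm Lie}(M)$. A simple ideal of $\fm$ is \emph{active} if $\Omega$ has non-zero projection to it. Thus $\Omega = \prod_i \Omega_i$, where $\Omega_i$ is a non-zero orbit in the active ideal $\fm_i$. If $su \in G$ is a Jordan decomposition with $s \in T$, its class is $G \times^M \Omega$, with $M = C_G(s)$ and $\Omega = M \cdot \log u$. Adjoint orbits have the same description with $M$ a Levi subgroup, so each of them is equivalent to a conjugacy class. Any $\theta \in \Aut(\Phi)$ lifts to an automorphism of $G$ normalizing $T$, and in this way $\Aut(\Phi)$ acts on data.

We refer to \cite{CM, Ja} for standard facts on nilpotent orbits, including their labels.

\section{Cones attached to nilpotent orbits} \label{s_cones}
In this section $\fk$ is a semisimple Lie algebra with adjoint group $K$, and $\Omega \subset \fk$ is a nilpotent orbit. Put $R \coloneqq \C[\Omega]$ and $Y \coloneqq {\rm Spec}\, R$. The natural map $\nu \colon Y \to \overline{\Omega}$ is the normalization, and $Y \setminus \Omega$ has codimension at least two. Dilations give a grading $R = \bigoplus_{j \geq 0} R_j$ with $R_0 = \C$, and we denote the vertex of $Y$ by $0$.

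\subsection{Functions of degree one}

\begin{lemma} \label{lem_der}
The algebra $R$ has no non-zero derivations of negative degree.
\end{lemma}

\begin{proof}
A derivation of $R$ is determined by its values on linear forms on $\fk$, as these generate the field of fractions. Hence only degree $-1$ needs attention. In this case the values on linear forms are given by a vector $v \in \fk$, and the constant vector field $v$ preserves the ideal of $\overline{\Omega}$. Therefore $\overline{\Omega} + \C v = \overline{\Omega}$. The vectors with this property form an ideal of $\fk$ consisting of nilpotent elements, so $v = 0$.
\end{proof}

\begin{definition}
A nilpotent orbit in a simple Lie algebra is \emph{extendable} if it is the orbit $[3,2^{2l}]$ in $\fso_{4l+3}$, with $l \geq 1$, or the orbit $\widetilde{A}_1$ in type $\tG_2$.
\end{definition}

The next two lemmas belong to the theory of shared orbits of \cite{BrK}. We include direct proofs.

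\begin{lemma} \label{lem_degone}
Let $\fk$ be simple and let $\Omega \neq 0$ be non-extendable. Then $R_1 = \fk^*$.
\end{lemma}

\begin{proof}
Let $h$ be the dominant characteristic of $\Omega$, let $\fk = \bigoplus \fk_j$ be the associated grading, and let $P \leq K$ have Lie algebra $\fk_{\geq 0}$. The resolution $K \times^P \fk_{\geq 2} \to \overline{\Omega}$ factors through $Y$. Let $V$ be the irreducible $K$-module of highest weight $\lambda$. A non-zero $K$-map $V^* \to R_1$ gives an equivariant morphism $Y \to V$ of degree one, and by restriction a non-zero linear $P$-map $f \colon \fk_{\geq 2} \to V$. The image of $f$ contains the highest weight line. Hence $\lambda$ is a dominant root, $\lambda(h) \geq 2$, and $f$ is non-zero on the root space of $\lambda$. In particular, $V^*$ occurs at most once in $R_1$. The highest root accounts for $\fk^*$.

Suppose that there are two root lengths and that $\lambda$ is short. Long roots are not weights of $V$. The Borel submodule of $\fk$ generated by the root space of a positive root $\beta \leq \lambda$ contains that of $\lambda$. Consequently, $\beta(h) \leq 1$ for every long positive root $\beta \leq \lambda$. In the classical types put $h_i \coloneqq \eps_i(h)$, so that the $h_i$ are integers with $h_1 \geq \dots \geq h_n \geq 0$.

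In type $\tB_n$, take $\beta = \eps_1 - \eps_n$. Then $h_1 \geq 2$ and $h_n \geq h_1 - 1$. Since $h_1 - 2$ is an eigenvalue of $h$ on $\C^{2n+1}$, we get $h_1 = 2$, and the eigenvalue $0$ is simple. The partition is therefore $[3,2^{2l}]$.

In type $\tC_n$, take $\beta = 2\eps_2$. Then $h_2 = 0$ and $h_1 \geq 2$. This forces the partition $[3,1^{2n-3}]$, which is not symplectic.

In type $\tF_4$, take $\beta = \lambda - \alpha_3 = \alpha_1 + 2\alpha_2 + 2\alpha_3 + 2\alpha_4$. Then $\alpha_3(h) = 0$, whence $\lambda(h) \leq 1$, a contradiction.

In type $\tG_2$, take $\beta = \alpha_2$. Among the weighted diagrams $(0,1)$, $(1,0)$, $(0,2)$, $(2,2)$, only the diagram $(1,0)$ of $\widetilde{A}_1$ satisfies $\alpha_2(h) \leq 1$ and $(2\alpha_1+\alpha_2)(h) \geq 2$.
\end{proof}

\begin{lemma} \label{lem_BD}
The orthogonal projection $\fso_{4l+4} \to \fso_{4l+3}$ maps each of the two orbits with partition $[2^{2l+2}]$ isomorphically onto the orbit $[3,2^{2l}]$.
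\end{lemma}

\begin{proof}
Let $x \in \fso_{4l+4}$ have partition $[2^{2l+2}]$. Then $U \coloneqq \ker x = {\rm im}\, x$ is maximal isotropic. The centralizer ${\rm Sp}(U) \ltimes \bigwedge^2 U$ of $x$ is transitive on the vectors $v$ with $(v,v) = 1$. Indeed, ${\rm Sp}(U)$ is transitive on the non-zero cosets of $U$, and $\bigwedge^2 U$ is transitive on the unit vectors in each such coset. Hence, for a fixed unit vector $v$, the group ${\rm SO}(v^\perp)$ is transitive on the orbit of $x$.

Let $y \in \fso(v^\perp)$ be the projection of $x$ and let $w \coloneqq xv \neq 0$. For $z \in v^\perp$ we have
\[
yz = xz + (z,w)v, \qquad y^2 z = (z,w) w, \qquad yw = 0.
\]
Moreover, $\ker y = U \cap v^\perp$ has dimension $2l+1$. So $y$ has partition $[3,2^{2l}]$. Finally, $y$ determines $w$ up to sign, and $(y,w)$ determines $x$. Changing the sign of $w$ conjugates $x$ by the reflection in $v$, which interchanges the two orbits $[2^{2l+2}]$. The projection is thus a bijective equivariant map of homogeneous spaces.
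\end{proof}

By \cite{LS}, the normalization of the closure of $\widetilde{A}_1$ is the closure of the minimal orbit of $\fso_7$, mapped to the Lie algebra of type $\tG_2$ by orthogonal projection. For $\fk$ simple and $\Omega \neq 0$ we accordingly set
\[
(\hat\fk,\hat\Omega) \coloneqq
\begin{cases}
(\fso_{4l+4}, [2^{2l+2}]) & \text{if } \Omega = [3,2^{2l}] \subset \fso_{4l+3},\ l \geq 1,\\
(\fso_7, [2^2,1^3]) & \text{if } \Omega = \widetilde{A}_1 \text{ in type } \tG_2,\\
(\fk,\Omega) & \text{otherwise.}
\end{cases}
\]
In every case $R_1^* = \hat\fk$, the image of $Y \to R_1^*$ is the closure of $\hat\Omega$, and $K$ acts on $\hat\fk$ by inner automorphisms.

\subsection{Linear maps between orbit closures}
The following statement is of linear preserver type; see \cite{Gu} for the approach to such problems through algebraic groups.

\begin{lemma} \label{lem_linear}
Let $\Omega_i \subset \fk_i$ and $\Omega'_j \subset \fk'_j$ be non-zero nilpotent orbits in simple Lie algebras. Let $F \colon \bigoplus \fk_i \to \bigoplus \fk'_j$ be a linear isomorphism carrying $\prod \overline{\Omega_i}$ onto $\prod \overline{\Omega'_j}$. Then there is a bijection $\sigma$ of the index sets such that:
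\begin{enumerate}[noitemsep]
\item[(i)] $F(\fk_i) = \fk'_{\sigma i}$ and $F(\Omega_i) = \Omega'_{\sigma i}$;
\item[(ii)] the pairs $(\fk_i,\Omega_i)$ and $(\fk'_{\sigma i},\Omega'_{\sigma i})$ are isomorphic;
\item[(iii)] if $\fk_i$ is simply laced, $F|_{\fk_i}$ is a scalar multiple of a unique Lie algebra isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The smooth locus of a nilpotent orbit closure is the orbit itself, cf.\ \cite{Ka}. Indeed, on this locus the top power of the Poisson bivector is a section of a line bundle which vanishes exactly off the orbit, and the boundary contains no divisor. By descending induction on the dimension, $F$ induces a bijection between the orbits in the two closures. The minimal non-zero ones are the minimal orbits of the simple ideals, and each of them spans its ideal. This gives (i). We may now drop the indices, and we know that $F(\Omega_{\min}) = \Omega'_{\min}$.

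Let $H \geq K$ be the identity component of the stabilizer of $\Omega_{\min}$ in ${\rm SL}(\fk)$. It acts with finite kernel on the flag variety $\mathbb{P}(\Omega_{\min})$, and $FHF^{-1} = H'$. By \cite{De}, the connected automorphism group of this flag variety is $K$, unless $\fk = \fsp(V) = S^2V$ with $\dim V \geq 4$. In the latter case the flag variety is $\mathbb{P}(V)$ and $H$ is the image of ${\rm SL}(V)$. This case is detected by the inequality $\dim H > \dim \fk$, so it occurs for both $\fk$ and $\fk'$ or for neither.

If it does not occur, then $FKF^{-1} = K'$. By Schur's lemma, $F$ is a multiple of the resulting isomorphism $\fk \to \fk'$. Two distinct Lie algebra isomorphisms are never proportional, so (ii) and (iii) follow.

Otherwise, we may take $\fk = \fk' = S^2V$, and $F = S^2 g$ for some $g \in {\rm GL}(V)$. If $\Omega$ is minimal, so is $\Omega'$. If not, both closures contain the orbit $[2^2,1^{\dim V - 4}]$. Hence a product $vw$ of independent vectors lies in either closure exactly when $v$ and $w$ are orthogonal. So $g$ preserves the symplectic form up to a scalar, and $\Omega' = \Omega$.
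\end{proof}

\section{Cohomology of semisimple classes} \label{s_coh}
We now study ring isomorphisms between the cohomologies of the spaces $G/N$.

\subsection{Classes of the same group}
We start with two numerical facts. Put $d_i \coloneqq \dim G/P_i$. By Weyl's dimension formula, the degree of $G/P_i$ is
\begin{equation} \label{eq_deg}
\int_{G/P_i} \varpi_i^{d_i} = d_i! \prod_{(\varpi_i,\alpha) > 0} \frac{(\varpi_i,\alpha)}{(\rho,\alpha)},
\end{equation}
where $\alpha$ runs over roots and $\rho$ is the half-sum of $\Phi^+$.

\begin{lemma} \label{lem_grass}
If $G/P_k$ and $G/P_{k'}$ have the same Betti numbers and the same degree, then a diagram automorphism takes $k$ to $k'$.
\end{lemma}

\begin{proof}
The Betti numbers determine $d_k$ and the degrees of the basic invariants of the Weyl group of $P_k$ on $\Lambda_\Q$. Let $k < k'$. In type $\tA_n$, the dimension $k(n+1-k)$ suffices.

In types $\tB_n$ ($n \geq 3$) and $\tC_n$ ($n \geq 2$), we have $2d_k = k(4n+1-3k)$, and the odd degrees are the odd integers up to $k$. Hence $k' = k+1$ and $2(n-k) = k+1$. In type $\tB_n$ this gives $k' < n$, so in both types $\varpi_k = \eps_1 + \dots + \eps_k$, and similarly for $k'$. Put $x_j \coloneqq (\rho,\eps_j)$. By \eqref{eq_deg}, the degree of $G/P_{k+1}$ divided by that of $G/P_k$ is
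\[
\frac{2^k\, k!}{x_{k+1} \prod_{j > k+1} (x_{k+1}^2 - x_j^2)}.
\]
The denominator is $(2n-2k-1)! = k!$ in type $\tC_n$, and half of this in type $\tB_n$. So the ratio is not $1$.

In type $\tD_n$ we may assume $k, k' \neq n-1$. Here $2d_k = k(4n-1-3k)$, so $3(k+k') = 4n-1$ and $k'-k$ is odd. The odd degrees are the odd integers up to $k$, together with $n-k$ if this is odd. Therefore $n-k$ is odd and is the only odd integer in the interval $(k,k']$. Either $k' = k+1$ and $n = 2k+1$, or $k' = k+3$ and $n = 2k+2$. The first alternative gives $k = 0$. The second gives $(n,k,k') = (4,1,4)$, which is accounted for by triality.

In the exceptional types the dimensions $d_1, d_2, \dots$ are:
\begin{gather*}
\tG_2 \colon 5, 5; \qquad \tF_4 \colon 15, 20, 20, 15; \qquad \tE_6 \colon 16, 21, 25, 29, 25, 16;\\
\tE_7 \colon 33, 42, 47, 53, 50, 42, 27; \qquad \tE_8 \colon 78, 92, 98, 106, 104, 97, 83, 57.
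\end{gather*}
In type $\tE_7$, the Weyl groups of $P_2$ and $P_6$ have different orders. The degrees are $2, 18$ in type $\tG_2$, and $2^6 \cdot 78$, $2^9 \cdot 116093952$, $116093952$, $78$ in type $\tF_4$.
\end{proof}

\begin{lemma} \label{lem_isolated}
Two semisimple pseudo-Levi subgroups of $G$ of equal dimension are $W$-conjugate. In type $\tA$ the only one is $G$.
\end{lemma}

\begin{proof}
Up to conjugacy, such a subgroup is obtained by deleting one vertex from the extended Dynkin diagram, see \cite{So}. Consider the proper ones. In type $\tB_n$ we get $\tD_a\tB_{n-a}$, whose codimension $2a(2n+1-2a)$ determines $a$. In types $\tC_n$ and $\tD_n$ we get $\tC_a\tC_{n-a}$ and $\tD_a\tD_{n-a}$, whose codimension $4a(n-a)$ determines $\{a,n-a\}$. In the exceptional types, vertices related by the action of $Z(G)$ on the extended diagram give conjugate subgroups. The orbits of vertices give the distinct codimensions
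\begin{gather*}
\tG_2 \colon 6, 8; \qquad \tF_4 \colon 16, 28, 34, 36; \qquad \tE_6 \colon 40, 54; \qquad \tE_7 \colon 64, 70, 90, 100;\\
\tE_8 \colon 112, 128, 162, 168, 182, 188, 200, 202. \qedhere
\end{gather*}
\end{proof}

In the next result, the conjugacy of $N$ and $N'$ under $\Aut(G)$ is contained in \cite{Sh1}. We need in addition the control in degree two, which for $N = T$ goes back to \cite{Pa}.

\begin{proposition} \label{prop_coh}
Let $N, N' \leq G$ be pseudo-Levi subgroups and let $\psi \colon H^*(G/N,\Z) \to H^*(G/N',\Z)$ be an isomorphism of graded rings. Then there is $\theta \in \Aut(\Phi)$ such that $\theta \Phi_N = \Phi_{N'}$ and $\theta = \psi$ on $\Lambda_N$.
\end{proposition}

\begin{proof}
Let $L$ and $L'$ be the Levi envelopes, and put $d \coloneqq |\Phi^+ \setminus \Phi_L|$. The space $G/L$ is homotopy equivalent to a flag variety of dimension $d$, and its real cohomology embeds in that of $G/N$. For $\lambda \in V_N = V_L$, it follows that $\lambda^{d+1} = 0$, and that $\lambda^d$ is a fixed non-zero class multiplied by $\prod_{\alpha \in \Phi^+ \setminus \Phi_L} (\lambda,\alpha)$. Hence $\psi$ matches the hyperplane arrangements cut out by the roots on $V_N$ and $V_{N'}$. Their chambers are facets of the Weyl arrangement. After replacing $N$ and $N'$ by $W$-conjugates, $\psi$ maps a standard facet $\sum_{j \in J} \R_{>0} \varpi_j$, open in $V_N$, onto a standard facet $\sum_{j \in J'} \R_{>0} \varpi_j$. Since $\psi$ is integral, $\psi(\varpi_j) = \varpi_{\pi j}$ for a bijection $\pi \colon J \to J'$.

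We claim that, for $j \in J$, the ring $H^*(G/N,\Z)$ and its element $\varpi_j$ determine the degree and the Betti numbers of $G/P_j$. First, $d_j$ is the largest exponent for which the power of $\varpi_j$ is non-zero. The class of a point of $G/P_j$ pulls back to a Schubert class on $G/T \simeq G/B$, which is indivisible. So the degree is the largest integer dividing $\varpi_j^{d_j}$ in $H^*(G/N,\Z)$.

Next, $H^*(G/N,\Q)$ is a free graded module over $H^*(G/P_j,\Q)$, with one generator in degree zero and the others in positive degrees. By the hard Lefschetz theorem, $H^*(G/P_j,\Q)$ is a direct sum of cyclic graded $\Q[\varpi_j]$-modules, each with degrees symmetric about $d_j$. Therefore $H^*(G/N,\Q)$ is also a sum of cyclic graded modules, and those symmetric about $d_j$ add up to a copy of $H^*(G/P_j,\Q)$. The claim follows from the Krull--Schmidt theorem.

By Lemma \ref{lem_grass}, each $\pi j$ is the image of $j$ under a diagram automorphism. We check that one automorphism serves for all $j$. In type $\tD$ this holds because the diagram automorphisms induce all permutations of their only non-trivial orbit. In types $\tA_n$ and $\tE_6$, let $*$ be the diagram involution and put $d_{ij} \coloneqq \dim G/(P_i \cap P_j)$. The map $\pi$ preserves these numbers, which are read off from the powers of $\varpi_i + \varpi_j$. So it is enough to see that $d_{ij} \neq d_{ij^*}$ whenever $i \neq i^*$ and $j \neq j^*$. This is clear if $j \in \{i,i^*\}$. In type $\tA_n$ we may assume $i < j < j^*$, and then $d_{ij^*} - d_{ij} = i(j^*-j)$. In type $\tE_6$ we have $d_{13} = 26$ and $d_{15} = 29$.

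We have found $\theta_0 \in \Aut(\Phi)$ which agrees with $\psi$ on $\Lambda_N$, and hence maps $\Phi_L$ to $\Phi_{L'}$. Now $\theta_0\Phi_N$ and $\Phi_{N'}$ are pseudo-Levi subsystems of maximal rank in $\Phi_{L'}$. They have the same cardinality, by comparison of the top degrees in cohomology. At most one component of $\Phi_{L'}$ is not of type $\tA$, so Lemma \ref{lem_isolated} gives $w \in W_{L'}$ with $w\theta_0\Phi_N = \Phi_{N'}$. As $w$ is trivial on $\Lambda_{N'}$, we can take $\theta = w\theta_0$.
\end{proof}

\subsection{Classes of different groups}
We shall use the following theorem of Shchetinin \cite{Sh1}, stated there for the corresponding compact groups; see also \cite[\S 19]{On2} and the account in \cite{BN}.

\begin{theorem} \label{thm_shch}
Let $G$ and $G'$ be non-isomorphic, with proper pseudo-Levi subgroups $M$ and $M'$. If $H^*(G/M,\Z) \simeq H^*(G'/M',\Z)$ as graded rings, then the pairs $(G,M)$ and $(G',M')$ are isomorphic, in some order, to the pairs in one row of Table \ref{tab}.
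\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{cllll}
\toprule
 & $G$ & $\fm$ & $G'$ & $\fm'$\\
\midrule
1 & ${\rm Sp}_{2n}$, $n \geq 2$ & $\C \oplus \fsp_{2n-2}$ & ${\rm SL}_{2n}$ & $\mathfrak{gl}_{2n-1}$\\
2 & ${\rm Spin}_{2n+1}$, $n \geq 3$ & $\mathfrak{gl}_n$ & ${\rm Spin}_{2n+2}$ & $\mathfrak{gl}_{n+1}$\\
3 & $G_2$ & $\mathfrak{gl}_2$ (long roots) & ${\rm Spin}_7$ & $\fso_2 \oplus \fso_5$\\
4 & $G_2$ & $\mathfrak{sl}_3$ & ${\rm Spin}_7$ & $\fso_6$\\
\bottomrule
\end{tabular}
\caption{Semisimple classes common to two groups. In rows 1--3 the subgroups are Levi subgroups.} \label{tab}
\end{table}

In each row, the natural map $G \to G'$ induces an isomorphism of varieties $G/M \to G'/M'$. This follows from the factorizations ${\rm SL}_{2n} = {\rm Sp}_{2n} {\rm SL}_{2n-1}$, ${\rm SO}_{2n+2} = {\rm SO}_{2n+1} {\rm SL}_{n+1}$ and ${\rm SO}_7 = G_2\, {\rm SO}_5$, see \cite{On1}.

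\section{Biholomorphisms in the simply connected case} \label{s_bihol}
Let $(M,\Omega)$ be a datum for $G$ and let $a \geq 0$. With $R$ and $Y$ attached to $\Omega$ as in Section \ref{s_cones}, set
\[
O \coloneqq (G \times^M \Omega) \times \C^a, \qquad X \coloneqq (G \times^M Y) \times \C^a, \qquad S \coloneqq G/M \times \C^a.
\]
Then $X$ is a normal affine variety and $X \setminus O$ has codimension at least two. Moreover, $X$ is a holomorphic fibre bundle over $S$ with fibre $Y$. We identify $S$ with the section of vertices, onto which $X$ retracts by dilations. For each active ideal $\fm_i$, let $\mathcal{E}_i$ be the bundle of Lie algebras $(G \times^M \hat\fm_i) \times \C^a$ over $S$.

Let $(M',\Omega')$ be a datum for $G'$ and let $a' \geq 0$. For the whole section we fix a biholomorphism $\varphi \colon O \to O'$.

\subsection{Recovering the bundles of Lie algebras}

\begin{proposition} \label{prop_bundle}
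\begin{enumerate}[noitemsep]
\item[(i)] The map $\varphi$ extends to a biholomorphism $X \to X'$, which restricts to a biholomorphism $\beta \colon S \to S'$.
\item[(ii)] It induces a bijection $\sigma$ between the active ideals, with $(\hat\fm_i,\hat\Omega_i) \simeq (\hat\fm'_{\sigma i},\hat\Omega'_{\sigma i})$.
\item[(iii)] If $\hat\fm_i$ is simply laced, it induces an isomorphism of bundles of Lie algebras $\mathcal{E}_i \to \mathcal{E}'_{\sigma i}$ over $\beta$, carrying $\hat\Omega_i$ to $\hat\Omega'_{\sigma i}$ in each fibre.
\end{enumerate}
These constructions are compatible with composition of biholomorphisms.
\end{proposition}

\begin{proof}
(i) Embed $X'$ as a closed subvariety of an affine space. By Riemann's extension theorem on normal spaces, the coordinates of $\varphi$ extend to $X$, and the extension takes values in $X'$ by continuity. The same applies to $\varphi^{-1}$.

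For $p \in X$, let $\delta(p)$ be the dimension of the space of tangent vectors at $p$ which are values of derivations of the analytic local ring. Locally $X = U \times Y$, with $U$ open in $S$. The coordinate vector fields on $U$ give $\delta \geq \dim S$. Together with the Euler vector field of $Y$, they give $\delta > \dim S$ outside $S$. Now let $D$ be a derivation at $p = (b,0) \in S$. Restricting to $\{b\} \times Y$ and expanding at the vertex, we obtain a derivation $R \to \prod_j R_j$, whose homogeneous components are derivations of $R$. By Lemma \ref{lem_der}, $Df$ vanishes at $p$ for all $f \in R_j$ with $j > 0$. Hence $\delta(p) = \dim S$. So $S$ is the locus where $\delta$ is minimal, and $\varphi(S) = S'$.

(ii), (iii) A holomorphic function near a point of $S$ has an expansion $f = \sum_j f_j$, where $f_j$ is a holomorphic function on $U$ with values in $R_j$. Let $\mathcal{I}_j$ be the sheaf of ideals defined by $f_0 = \dots = f_{j-1} = 0$. In particular, $\mathcal{I}_1$ is the ideal of $S$. We show that all $\mathcal{I}_j$ are intrinsic.

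Fix a norm on $\fm$. Since $\nu$ is finite, every element of $R_j$ is bounded by a multiple of $\|\nu\|^j$. Hence $f \in \mathcal{I}_j$ implies $|f| \leq c\|\nu\|^j$ locally, for some constant $c$. The converse follows by restriction to orbits of dilations. If $g_1, \dots, g_r$ are local generators of $\mathcal{I}_1$, then $\max_i |g_i|$ and $\|\nu\|$ are bounded by multiples of each other, because the coordinates of $\nu$ lie in $\mathcal{I}_1$. Therefore $\mathcal{I}_j$ consists of the functions locally bounded by a multiple of $\max_i |g_i|^j$.

It follows that $\varphi$ induces an isomorphism between the sheaves of graded algebras $\bigoplus_j \mathcal{I}_j/\mathcal{I}_{j+1}$ on $S$ and on $S'$. These are the sheaves of sections of the associated bundles with fibres $R$ and $R'$. Now $R = \bigotimes_i \C[\Omega_i]$, so $R_1^* = \bigoplus_i \hat\fm_i$, and the relations among the elements of $R_1$ cut out the closure of $\prod_i \hat\Omega_i$. Dualizing in degree one, we get an isomorphism of vector bundles $\bigoplus \mathcal{E}_i \to \bigoplus \mathcal{E}'_j$ over $\beta$ which preserves these cones. Apply Lemma \ref{lem_linear} in each fibre. The bijection $\sigma$ is constant because $S$ is connected. The Lie algebra isomorphisms vary holomorphically because $\C^\times \times \Aut(\hat\fm_i)$ embeds as a closed subgroup of ${\rm GL}(\hat\fm_i)$. No choices were made, which gives the last assertion.
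\end{proof}

\begin{lemma} \label{lem_unhat}
If $G = G'$, then $(\fm_i,\Omega_i) \simeq (\fm'_{\sigma i},\Omega'_{\sigma i})$ for all $i$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop_coh} applied to $\beta_*$, we have $\fm \simeq \fm'$. Suppose that the assertion fails for $i$. By symmetry, we may assume that $\Omega_i$ is extendable and $\fm'_{\sigma i} \simeq \hat\fm_i$. Then $\fm'$ has ideals isomorphic to both $\fm_i$ and $\hat\fm_i$. This excludes type $\tG_2$. So these ideals have types $\tB_{2l+1}$ and $\tD_{2l+2}$, which forces $G$ to be of type $\tB$.

By Proposition \ref{prop_bundle} (iii), the principal ${\rm PSO}_{4l+4}$-bundles defining $\mathcal{E}_i$ and $\beta^*\mathcal{E}'_{\sigma i}$ are isomorphic, up to an automorphism of the structure group. The first one reduces to ${\rm SO}_{4l+3}$. Hence its characteristic homomorphism kills the Pfaffian, an invariant of degree $2l+2$.

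On the other hand, let $y_1, \dots, y_{2l+1}$ be the coordinates $\eps_j$ belonging to the factor $\tB_{2l+1}$ of $M'$, and let $I$ be the algebra of $W_{M'}$-invariants in the remaining coordinates. Then ${\rm Sym}(\Lambda_\Q)^{W_{M'}}$ is a polynomial ring over $I$ in the power sums $p_2(y), p_4(y), \dots, p_{4l+2}(y)$. The basic invariants of $W$ have the form $p_{2j}(y) + f_j$ with $f_j \in I$. By \eqref{eq_borel}, the map $I \to H^*(G/M',\Q)$ is injective on polynomials of degree at most $4l+2$. The algebra $I$ contains the invariants of the factor $\tD_{2l+2}$. So the characteristic homomorphism of $\mathcal{E}'_{\sigma i}$ is injective in degree $2l+2$, a contradiction.
\end{proof}

\subsection{Recovering the datum} \label{ss_datum}
In this part we assume $G = G'$. Let $\fk$ be the sum of the simply laced active ideals of $\fm$, with root system $\Phi_\fk$. Let $\gamma$ be the sum of its positive coroots, viewed as a cocharacter of $T$. If $M = C_G(s)$, we put
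\begin{equation} \label{eq_t}
t \coloneqq s\gamma(c), \qquad N \coloneqq C_G(t),
\end{equation}
for a general $c \in \C^\times$. Then $\Phi_N = \Phi_M \setminus \Phi_\fk$, so that $\Phi_\fk \subset \Lambda_N$. Define $\fk'$, $t'$ and $N'$ similarly.

By Proposition \ref{prop_bundle} and Lemma \ref{lem_unhat}, $\varphi$ induces an isomorphism over $\beta$ between the bundles of Lie algebras with fibres $\fk$ and $\fk'$. The variety $M/N$ parametrizes the pairs formed by a Borel subalgebra of $\fk$ and a Cartan subalgebra contained in it. Hence $\beta$ lifts to a biholomorphism $\tilde\beta \colon G/N \times \C^a \to G/N' \times \C^{a'}$. We set
\[
\psi \coloneqq \tilde\beta_* \colon H^*(G/N,\Z) \to H^*(G/N',\Z).
\]
This map is compatible with composition, and it agrees with $\beta_*$ on $\Lambda_M \subset \Lambda_N$.

\begin{theorem} \label{thm_sc}
There is $\theta \in \Aut(\Phi)$ which carries $(M,\Omega)$ to $(M',\Omega')$, maps $\Phi_M^+$ to $\Phi_{M'}^+$, and agrees with $\psi$ on $\Lambda_N$.
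\end{theorem}

\begin{proof}
Over $G/N$, the bundle with fibre $\fk$ splits into a Cartan subbundle and the line bundles attached to the characters $\alpha \in \Phi_\fk$. By construction, the isomorphism over $\tilde\beta$ respects these splittings. It therefore gives an isomorphism of based root systems $\tau \colon \Phi_\fk \to \Phi_{\fk'}$, constant by connectedness. This $\tau$ carries the weighted Dynkin diagram of $\Omega_i$ to that of $\Omega'_{\sigma i}$ for every $\fm_i \subset \fk$. Taking first Chern classes, we find $\psi(\alpha) = \tau(\alpha)$ for all $\alpha \in \Phi_\fk$.

Let $\theta$ be given by Proposition \ref{prop_coh}. It maps $\Phi_N$ to $\Phi_{N'}$ and restricts to $\tau$ on $\Phi_\fk$. So it carries $M$ to $M'$, and $\Omega_i$ to $\Omega'_{\sigma i}$ for every simply laced active ideal.

The simple ideals which are not simply laced have no outer automorphisms. By Lemma \ref{lem_unhat}, those of $\fm$ and of $\fm'$ carry the same list of orbits. If they are pairwise non-isomorphic, then $\theta\Omega = \Omega'$. Otherwise $G$ is of type $\tC$ and there are exactly two of them. In this case, an element of $W$ interchanges their two blocks of coordinates and fixes all other coordinates. It is trivial on $\Lambda_N$, and we compose $\theta$ with it if necessary. Finally, composing with an element of $W_{N'}$, we obtain $\theta\Phi_M^+ = \Phi_{M'}^+$.
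\end{proof}

\section{Classification of conjugacy classes} \label{s_class}
In order to treat groups which are not simply connected, we have to recover the components of the centralizer of a semisimple element.

\subsection{Component groups}
Let $N$ be a pseudo-Levi subgroup. We say that $A \leq W$ is \emph{admissible} for $N$ if it stabilizes $\Phi_N^+$ and fixes, modulo $Z(G)$, some $t \in T$ with $C_G(t) = N$. The stabilizer of $t$ in $W$ is $W_N$, so $w \mapsto w(t)t^{-1}$ embeds $A$ in $Z(G)$.

\begin{lemma} \label{lem_comp}
Let $A$ and $A'$ be admissible for $N$, and let $w \mapsto w'$ be an isomorphism $A \to A'$. Assume that $w$ and $w'$ always agree on $V_N$ and stabilize the same number of irreducible components of $\Phi_N$. Then $A' = \eta A \eta^{-1}$ for some $\eta \in \Aut(\Phi)$ which stabilizes $\Phi_N$ and is trivial on $V_N$. If $\Phi$ is not simply laced, then $A' = A$.
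\end{lemma}

\begin{proof}
Let $t, t'$ be the elements attached to $A, A'$. Let $L$ be the Levi envelope of $N$, and let $Q$ be the stabilizer of $\Phi_N^+$ in $W_L$. Since $W_L$ is the pointwise stabilizer of $V_N$, the group $A$ normalizes $Q$ and $w' \in wQ$. If $N = L$, then $Q = 1$. So we assume $N \neq L$ and $A \neq 1$, which excludes types $\tA$, $\tG_2$, $\tF_4$ and $\tE_8$.

The group $Q$ lies in the Weyl group of the only component of $\Phi_L$ not contained in $\Phi_N$. We describe it when this component is $\tD_{a+b}$ and meets $\Phi_N$ in $\tD_a\tD_b$, with $a, b \geq 2$. Let $r_1$ and $r_2$ change the sign of the last coordinate in the first and in the second block, respectively. If $a \neq b$, then $Q = \langle r_1r_2 \rangle$. If $a = b$, then $Q$ has two further elements, which interchange the blocks. They are the products of the reflections in the roots
\begin{equation} \label{eq_swap}
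\eps_1 - \eps_{a+1},\ \dots,\ \eps_{a-1} - \eps_{2a-1},\ \eps_a \pm \eps_{2a}.
\end{equation}

\emph{Type $\tB$.} The $(-1)$-eigenspace of $t$ gives a block $\tD_a$ of $\Phi_N$ with $a \geq 2$. The centralizer of $t$ in ${\rm SO}_{2n+1}$ has two components, and $A$ is generated by the sign change of the last coordinate of this block. The same holds for $A'$.

\emph{Type $\tC$.} The eigenvalues $\pm 1$ of $t$ give two symplectic blocks of $\Phi_N$. The non-trivial element $w$ sends $t$ to $-t$, so it interchanges them, and so does $w'$. The only element of $Q$ preserving both blocks is $1$, hence $w' = w$.

\emph{Type $\tD_n$.} The eigenvalues $\pm 1$ of $t$ give the blocks $\tD_a\tD_b$. If $n = 4$, then $V_N = 0$ and $A, A' \leq Q$. Here $Q$ is the Klein group permuting the four roots of $\Phi_N^+$. All permutations of these roots extend to $\Aut(\Phi)$, and the assertion follows.

Let $n \geq 5$. An element $w \in A$ multiplies the image of $t$ in ${\rm SO}_{2n}$ by a sign. If the sign is $+$, then $w \in \langle r_1r_2 \rangle$. If it is $-$, then $w$ interchanges the two blocks and moves every eigenspace of $t$, so it is non-trivial on $V_N$ unless $V_N = 0$. Suppose that $w$ and $w'$ have different signs. Then $V_N = 0$ and $\Phi_N = \tD_a\tD_a$ with $a \geq 3$. One of $w, w'$ stabilizes two components and the other none, against the assumption. Hence $A$ and $A'$ have the same intersection with $\langle r_1r_2 \rangle$, of index at most two. If $w$ has sign $-$, then $w'$ equals $w$ or $wr_1r_2 = r_1wr_1$. So we can take $\eta = 1$ or $\eta = r_1$.

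\emph{Type $\tE_6$.} Here $|A| = 3$. If $L \neq G$, then $Q$ is a $2$-group by the description above. If $L = G$, then $AQ = Q$ acts faithfully on the Dynkin diagram $\tA_5\tA_1$ or $3\tA_2$ of $N$, so its order is not divisible by $9$. In both cases $A$ and $A'$ are Sylow subgroups of $AQ$, hence they are conjugate under $Q$.

\emph{Type $\tE_7$.} Let $w$ and $w'$ be the generators. If $L = G$, the centre of $N/Z(G)$ is cyclic and is generated by the image of either of $t, t'$. So $A$ and $A'$ generate an admissible group, and $A = A'$.

Let $L \neq G$. By density of torsion points we may take $t$ of finite order, and then conjugate it into the fundamental alcove. This shows that $(\Phi_N^+,w)$ is conjugate to a pair given by a subdiagram of the extended Dynkin diagram and by the symmetry of the latter, which preserves the subdiagram. The same holds for $w'$. As $N \neq L$, the marks of the omitted vertices have a common divisor greater than one. The possibilities are:
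\[
\begin{array}{c|cccccc}
\text{omitted} & 3,5 & 1,6 & 1,2,6 & 2,4 & 1,4,6 & 1,2,4,6\\ \hline
\Phi_N & 3\tA_2 & \tD_4+2\tA_1 & \tA_3+2\tA_1 & 2\tA_3 & 5\tA_1 & 4\tA_1\\
\Phi_L & \tE_6 & \tD_6 & \tD_5 & \tD_6 & \tD_4+\tA_1 & \tD_4
\end{array}
\]
In the first case, $Q \simeq S_3$ permutes the components faithfully, and $w, w'$ act on them as transpositions. So $ww' \in Q$ has odd order, and a power of it conjugates $w$ to $w'$. In the next two cases, each of $w$, $w'$ and $r_1r_2$ interchanges the two components $\tA_1$. Hence $w' = w$.

In the last three cases, let $U$ be the span of the component $\tD_6$ or $\tD_4$ of $\Phi_L$. On $U$, the element $w$ agrees with a non-trivial $q \in Q$. The $(-1)$-eigenspace of $w$ has dimension three. Hence $w = cq$, where $c = 1$ for $\tD_6$, and $c$ is the reflection in a root orthogonal to $U$ for $\tD_4$. Likewise $w' = cq'$ with the same $c$. For $\tD_6$, both $q$ and $q'$ interchange the blocks.

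Normalize roots to have squared length $2$. The symmetry of the alcove interchanges the vertices $0$ and $\varpi_7$, so the $(-1)$-eigenspace of $w$ contains a minuscule weight, of squared length $3/2$. If $w$ is written as the product of the reflections in three orthogonal roots, this weight must be their half-sum, up to the signs of the roots. So the half-sum lies in $\Lambda$, and the same holds for $w'$. Now the half-sums of the two families \eqref{eq_swap}, and that of the roots $\eps_a \pm \eps_{2a}$ giving $r_1r_2$, represent the three non-zero classes of weights of $\tD_{2a}$ modulo roots. If $q \neq q'$, subtracting shows that $\Lambda$ contains a non-zero class of $\tD_4$ or the vector class of $\tD_6$. Each of these classes contains a vector of squared length $1$, whereas $\Lambda$ does not. Hence $w = w'$.
\end{proof}

\subsection{The main result}

\begin{theorem} \label{thm_main}
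Let $\orb$ and $\orb'$ be non-central conjugacy classes in the simple groups $G/Z$ and $G'/Z'$. The following are equivalent:
\begin{enumerate}[noitemsep]
\item[(i)] $\orb$ and $\orb'$ are isomorphic as algebraic varieties;
\item[(ii)] $\orb$ and $\orb'$ are biholomorphic;
\item[(iii)] $\orb \times \C^a$ and $\orb' \times \C^{a'}$ are biholomorphic for some $a, a' \geq 0$;
\item[(iv)] $\orb$ and $\orb'$ are equivalent to each other, or they are equivalent, in some order, to
\begin{enumerate}[noitemsep]
\item[(a)] the semisimple classes in one row of Table \ref{tab}, or
\item[(b)] the unipotent classes $[3,2^{2l}]$ of ${\rm SO}_{4l+3}$ and $[2^{2l+2}]$ of ${\rm SO}_{4l+4}$, for some $l \geq 1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (iv) implies (i) by Lemma \ref{lem_BD} and the observation following Table \ref{tab}. It remains to deduce (iv) from (iii).

Let $su \in G$ lift an element of $\orb$, with $s \in T$ and datum $(M,\Omega)$. The stabilizer of this element of $\orb$ is
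\[
C = \{ g \in G \mid gsg^{-1} \in Zs,\ gug^{-1} = u \}.
\]
It normalizes $M$ and $\Omega$, and $\orb = G \times^{MC} \Omega$. By choosing representatives which normalize $T$ and $B \cap M$, we identify $A \coloneqq MC/M$ with a subgroup of $W$ which stabilizes $\Phi_M^+$ and fixes $s$ modulo $Z$. With the notation of Section \ref{s_bihol}, $A$ acts freely on $X$ by $w \cdot [g,y] = [g\dot{w}^{-1}, \dot{w}y]$, and $O/A = \orb \times \C^a$. Define $A'$ similarly.

As in Proposition \ref{prop_bundle} (i), the given biholomorphism extends to the normal affine varieties $X/A$ and $X'/A'$. Their universal covers are $X$ and $X'$. So it lifts to a biholomorphism $\varphi \colon X \to X'$ with $\varphi(O) = O'$, and $w \mapsto w' \coloneqq \varphi w \varphi^{-1}$ is an isomorphism $A \to A'$.

Suppose first that $G = G'$, and retain the notation of \S \ref{ss_datum}. The group $A$ fixes $\gamma$, so it is admissible for $N$ by \eqref{eq_t}. Likewise $A'$ is admissible for $N'$. When the construction of \S \ref{ss_datum} is applied to $w \in A$, it gives the map $gN \mapsto g\dot{w}^{-1}N$, which induces the natural action of $w$ on \eqref{eq_borel}. By compatibility with composition, $\psi w = w' \psi$.

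By Theorem \ref{thm_sc}, after twisting $\orb'$ by an automorphism of $G$ we may assume that $(M',\Omega') = (M,\Omega)$ and that $\psi$ is the identity on $\Lambda_N$. Then $w$ and $w'$ agree on $V_N$ and have the same trace on $H^4(G/N,\R)$. By \eqref{eq_borel}, this space is the quotient by an invariant line of the sum of ${\rm Sym}^2 V_N$ and the permutation module on the components of $\Phi_N$. So $w$ and $w'$ stabilize equally many components, and Lemma \ref{lem_comp} applies. If $\Phi$ is not simply laced, then $A = A'$. Otherwise, all active ideals lie in $\fk$ and $\eta$ is trivial on $\Phi_\fk$, so $\eta$ fixes $(M,\Omega)$ and conjugates $A$ to $A'$. In both cases $\orb$ and $\orb'$ are equivalent.

Suppose now that $G \not\simeq G'$. By Proposition \ref{prop_bundle}, $G/M$ and $G'/M'$ are homotopy equivalent. If $M = G$, then $M' = G'$, the groups $A$ and $A'$ are trivial, and $(\hat\fg,\hat\Omega) \simeq (\hat\fg',\hat\Omega')$. Up to order, $\Omega$ is extendable and $(\fg',\Omega') \simeq (\hat\fg,\hat\Omega)$. If $\Omega = \widetilde{A}_1$, then $\Omega'$ is minimal and $\Omega$ is not. This gives $X' \setminus O' = S'$ and $X \setminus O \neq S$, which is impossible. So we are in case (b).

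If $M \neq G$, Theorem \ref{thm_shch} places us in a row of Table \ref{tab}. There, no simple ideal of $\fm$ or $\fm'$ has an extendable orbit, and $\fm$ and $\fm'$ have no isomorphic simple ideals. By Proposition \ref{prop_bundle} (ii), $\Omega$ and $\Omega'$ are zero. Moreover, $A$ is trivial. In row 1, the eigenvalues $\pm 1$ of $s$ have different multiplicities, so $s$ is not conjugate to $-s$. In row 2, $-1$ is not an eigenvalue of $s$, so its centralizer in ${\rm SO}_{2n+1}$ is connected. In rows 3 and 4, $Z(G) = 1$. Hence $A'$ is trivial too, and we are in case (a).
\end{proof}

\begin{corollary}
Two conjugacy classes of $G$, or two adjoint orbits in $\fg$, are isomorphic as varieties if and only if their data are conjugate under $\Aut(\Phi)$. In particular, the similarity classes of two non-scalar complex square matrices are isomorphic if and only if the matrices have the same Jordan form up to a relabelling of the distinct eigenvalues.
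\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm_sc}. For the second, no exception in Theorem \ref{thm_main} involves two groups of type $\tA$, so the matrices have equal size. In type $\tA$, the $\Aut(\Phi)$-orbit of the datum records the multiset of partitions attached to the eigenvalues.
\end{proof}

\begin{example} \label{ex_e8}
Theorem \ref{thm_main} fails for diffeomorphisms. Let $G$ be of type $\tE_8$, with compact form $G_c$, and let $\orb$ and $\orb'$ be the regular and the subregular unipotent class. Their stabilizers are connected unipotent groups of dimensions $8$ and $10$. By the Iwasawa decomposition, $\orb$ and $\orb' \times \C^2$ are both diffeomorphic to $G_c \times \R^{232}$. By Theorem \ref{thm_main}, they are not biholomorphic.
\end{example}

\section{Symplectomorphisms of coadjoint orbits} \label{s_sympl}
We finally take into account the Kirillov--Kostant form $\omega$ of a coadjoint orbit $\orb \subset \fg^*$. Identify $\fg^*$ with $\fg$ by the Killing form. Choose $\xi \in \orb$ with Jordan decomposition $\xi = \xi_s + \xi_n$ and $\xi_s \in \Lambda \otimes \C$. Let $(M,\Omega)$ be its datum and let $p \colon \orb \to G/M$ be the projection. Then $\xi_s$ lies in $\Lambda_M \otimes \C = H^2(G/M,\C)$.

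\begin{lemma} \label{lem_period}
The map $p^* \colon H^2(G/M,\C) \to H^2(\orb,\C)$ is injective, and $[\omega] = \kappa\, p^*\xi_s$ for a universal constant $\kappa \neq 0$.
\end{lemma}

\begin{proof}
The fibre $\Omega$ of $p$ is connected and has finite fundamental group, so injectivity follows from the Leray spectral sequence. Regard the elements of $\fg^*$ as left invariant one-forms on $G$. Up to a conventional sign, the pull-back of $\omega$ to $G$ is $d\xi_s + d\xi_n$. The form $\xi_n$ is invariant under the stabilizer of $\xi$. It also vanishes on the Lie algebra of this stabilizer, because $\xi_n \in [\fg,\xi_n]$. So it descends to $\orb$, where $d\xi_n$ is exact. The form $d\xi_s$ descends to $G/M$. If $\xi_s$ is a character of $M$, it is up to sign the curvature of the associated line bundle. The formula follows by linearity.
\end{proof}

Consider the inclusions $\fg \subset \fg'$ in rows 1--3 of Table \ref{tab}, together with a semisimple orbit $\orb' \subset \fg'^*$ with stabilizer $M'$. Consider also $\fso_{4l+3} \subset \fso_{4l+4}$, with $l \geq 1$, together with $\orb' = [2^{2l+2}]$. In these cases $G$ is transitive on $\orb'$. The restriction $\fg'^* \to \fg^*$ is the moment map, so it maps $\orb'$ onto a coadjoint orbit $\orb'|_\fg$ by a covering which preserves the symplectic forms. This covering is an isomorphism. In the nilpotent case, this is Lemma \ref{lem_BD}. In the other cases, it holds because a non-zero point of $\fg^*$ fixed by the maximal Levi subgroup $M$ has stabilizer $M$. We call $(\orb'|_\fg, \orb')$ a \emph{restriction pair}.

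\begin{theorem} \label{thm_sympl}
Let $\orb \subset \fg^*$ and $\orb' \subset \fg'^*$ be non-zero coadjoint orbits of simple Lie algebras. The following are equivalent:
\begin{enumerate}[noitemsep]
\item[(i)] $\orb$ and $\orb'$ are isomorphic as algebraic symplectic varieties;
\item[(ii)] $\orb$ and $\orb'$ are isomorphic as holomorphic symplectic manifolds;
\item[(iii)] an isomorphism $\fg \to \fg'$ carries $\orb$ to $\orb'$, or else, up to order and to isomorphisms of the Lie algebras, the two orbits form a restriction pair.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication from (ii) to (iii) is left. Let $\varphi \colon \orb \to \orb'$ be a symplectic biholomorphism, and apply Section \ref{s_bihol} with $a = a' = 0$. As $X$ retracts onto $S$, the maps $p'\varphi$ and $\beta p$ are homotopic. Lemma \ref{lem_period} then gives $\beta_*\xi_s = \xi'_s$.

If $G = G'$, the automorphism $\theta$ of Theorem \ref{thm_sc} agrees with $\beta_*$ on $\Lambda_M$. So it carries $\xi_s$ to $\xi'_s$ and $\Omega$ to $\Omega'$, and a lift of $\theta$ carries $\orb$ to $\orb'$.

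If $G \not\simeq G'$, we are in case (a) or (b) of Theorem \ref{thm_main}. Row 4 of Table \ref{tab} is excluded, because $M$ is a Levi subgroup. Hence, up to order, $(\orb'|_\fg,\orb')$ is a restriction pair. The orbits $\orb$ and $\orb'|_\fg$ of $G$ are symplectomorphic, so they are conjugate under $\Aut(\fg)$ by the previous case.
\end{proof}

\end{document}
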